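\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Sg}{\operatorname{Sg}}

\begin{document}

\title{Singular solutions to the heat equations with nonlinear absorption
and arbitrary symmetric Markov generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the nonnegative solutions to $u_t-Lu+u^p=0$, where $p>2$ and $L$
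generates an arbitrary symmetric Markov semigroup. Nothing is assumed about the
heat kernel or the geometry. Every solution is an increasing limit of solutions of
finite mass. This follows from an approximation theorem whose constant depends on
$p$ alone. For Feller semigroups with a density we deduce that a solution is
determined by its fine initial trace, we characterize the admissible initial measures
and the removable sets, and we prove that a solution with an isolated singularity is
either a source solution or the unique very singular solution. The condition $p>2$
is sharp: for $1<p\le2$ the classification fails already for the discrete Laplacian
on $\Z$.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the set of all nonnegative solutions in
$\Om\times(0,\infty)$ to the equation
\begin{equation}\label{eq}
u_t-Lu+u^p=0,\qquad p>1 .
\end{equation}
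Here $\Om$ is a standard Borel space with a $\sigma$-finite measure $m$, and $L$
generates a \emph{symmetric Markov semigroup} $S_t=e^{tL}$. That is, $(S_t)$ is a
strongly continuous semigroup of self-adjoint contractions on $L^2=L^2(\Om,m)$, and
$0\le f\le1$ implies $0\le S_tf\le1$. It acts on every $L^r$ and on nonnegative
measurable functions. By a \emph{solution} we mean a measurable $u\ge0$ such that
\begin{equation}\label{mild}
u(t)+\int_s^tS_{t-\tau}u^p(\tau)\,d\tau=S_{t-s}u(s)<\infty\quad\text{a.e.},
\qquad 0<s<t .
\end{equation}
No condition is imposed at $t=0$. A solution has \emph{finite mass} if
$\sup_{t>0}\|u(t)\|_1<\infty$.

For the Laplacian on $\R^N$ the theory was built over three decades. Brezis and
Friedman \cite{BF} proved that the initial value $\varkappa\delta_0$ is attained
exactly when $p<1+\frac2N$. The corresponding solutions are the \emph{source
solutions}. In the same range Brezis, Peletier and Terman \cite{BPT} found the
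\emph{very singular solution}. It is the limit of the source solutions as
$\varkappa\to\infty$ \cite{KP}, and no other positive solution has an isolated
singularity \cite{Os}. Baras and Pierre \cite{BP} described the admissible measures and
the removable sets for all $p$. Le Gall \cite{LG} and Marcus and V\'eron \cite{MV1}
introduced the initial trace and classified the solutions in the subcritical case.

The supercritical case turned on a question of Dynkin and Kuznetsov \cite{DK}, first
asked for the elliptic equation: is every solution \emph{$\sigma$-moderate}, that is, an
increasing limit of solutions with measure data? In smooth domains the answer is yes,
by the work of Mselati \cite{Ms} for $p=2$, Dynkin \cite{Dy} for $p\le2$, and Marcus
\cite{Ma} for all supercritical $p$. The parabolic theorem in $\R^N$ is due to Gkikas and
V\'eron \cite{GV} and relies on the capacitary estimates of \cite{MV2}.

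Much less is available for other operators. Liskevich, Shishkov and Sobol \cite{LSS}
classified the isolated singularities in the presence of a Hardy potential. In doing so
they began an abstract theory: for the generator of a symmetric ultracontractive Feller
semigroup they solved \eqref{eq} with initial value $\mu$ whenever $S_t\mu$ lies in
$L^p$ in space-time \cite[Theorem~4.5]{LSS}. Their nonexistence and classification
results use the Hardy inequality, Gaussian bounds and scaling. The fractional Laplacian
is treated in \cite{CVW,CV}, and elliptic equations with Dirichlet operators and
measure data in \cite{Kl}. All the classification theorems we know of depend on sharp
bounds for the kernel of the linear equation.

We show that for $p>2$ the classification needs no information on $L$ at all, and that
$2$ is the exact threshold for this. For $0\le f\in L^\infty$ let $V_tf$ be the bounded
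solution to \eqref{eq} with initial value $f$. If also $f\in L^1$, put
\[
M(f):=\|f\|_1-\int_0^1\|V_tf\|_p^p\,dt .
\]
This is the mass not absorbed by the nonlinearity before time $1$. If $S_t1=1$, it
equals $\|V_1f\|_1$. Our first theorem says that, however large $f$ is, a part of $f$
with mass comparable to $M(f)$ produces almost the same solution.

\begin{theorem}\label{main1}
Let $p>2$. There is a constant $C$, depending on $p$ only, with the following property.
For every symmetric Markov semigroup, every $0\le f\in L^1\cap L^\infty$ and every
$0<\eps\le e^{-2}$ there is a function $g$ such that
\[
0\le g\le f,\qquad \|g\|_1\le\frac{M(f)}{\eps},\qquad
\|V_1f-V_1g\|_1\le\frac{C\,M(f)}{\log(1/\eps)} .
\]
\end{theorem}

It leads to an answer to the Dynkin--Kuznetsov question for \eqref{eq} in full
generality.

\begin{theorem}\label{main2}
Let $p>2$. For every symmetric Markov semigroup, every solution to \eqref{eq} is the
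limit of an increasing sequence of solutions of finite mass.
\end{theorem}

To speak of initial measures we need a topology, and we use the following assumption.
\begin{itemize}
\item[(F)] $\Om$ is a locally compact separable metric space, $m$ is a Radon measure
with full support, $S_tf(x)=\int p_t(x,y)f(y)\,m(dy)$ with a Borel function $p\ge0$, and
this formula defines a strongly continuous semigroup on $C_0(\Om)$.
\end{itemize}
Put $S_t\mu(y):=\int p_t(x,y)\mu(dx)$ and $Q:=\Om\times(0,1)$. A finite measure
$\mu\ge0$ is \emph{good} if some solution satisfies $u(t)m\to\mu$ weakly-$*$ as $t\to0$.
This solution is unique (Section~\ref{s:source}) and is denoted by $u_\mu$. A solution
\emph{vanishes initially off} a closed set $K$ if $\int u(t)\varphi\,dm\to0$ for all
$\varphi\in C_c(\Om\setminus K)$.

We define the fine trace in the manner of \cite{DK}. Fix a strictly positive
$\theta\in L^1\cap L^\infty$. Given a solution $u$, let $\psi$ solve
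\begin{equation}\label{psiu}
\partial_t\psi+L\psi=pu^{p-1}\psi\quad(0<t\le1),\qquad\psi(1)=\theta,
\end{equation}
and put $\psi_u(x):=\lim_{t\downarrow0}S_t\psi(t)(x)$; the limit is monotone. The
\emph{fine initial trace} of $u$ is the pair
\[
\Sg(u):=\{\psi_u=0\},\qquad
\nu_u(B):=\sup\{\mu(B\setminus\Sg(u)):\ \mu\text{ good},\ u_\mu\le u\}.
\]

\begin{theorem}\label{main3}
Let $p>2$ and let {\rm(F)} hold. Then
\begin{enumerate}
\item[(a)] a finite measure $\mu\ge0$ is good if and only if $S(\rho\mu)\in L^p(Q)$ for
some bounded, strictly positive Borel function $\rho$;
\item[(b)] the solutions to \eqref{eq} are exactly the limits $\lim u_{\mu_n}$ along
increasing sequences of good measures. Every solution is determined by its fine initial
trace: $\nu_u$ is a $\sigma$-finite measure and
\[
u=\sup\{u_\mu:\ \mu\text{ good},\ \mu\le\nu_u\text{ on }\Om\setminus\Sg(u)\};
\]
\item[(c)] a non-trivial solution vanishing initially off a closed set $K$ exists if and
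only if $K$ carries a finite measure $\mu\ne0$ with $S\mu\in L^p(Q)$;
\item[(d)] a non-trivial solution vanishing initially off a point $x_0$ exists if and
only if
\begin{equation}\label{test}
\int_0^1\!\int_\Om p_t(x_0,y)^p\,m(dy)\,dt<\infty .
\end{equation}
In that case these solutions are the source solutions $u_{\varkappa\delta_{x_0}}$,
$0<\varkappa<\infty$, and a single very singular solution
$u_\infty=\lim_{\varkappa\to\infty}u_{\varkappa\delta_{x_0}}$.
\end{enumerate}
\end{theorem}

Assertion (a) shows that the sufficient condition of \cite{LSS} is also necessary, up to
a positive density. By H\"older's inequality,
$\|k\|_2^{2(p-1)}\le\|k\|_p^p\le\|k\|_\infty^{p-1}$ for $k=p_t(x_0,\cdot)$. So (d) has the
following consequence, in which no off-diagonal decay is required.

\begin{corollary}\label{cor}
Let $p>2$ and let {\rm(F)} hold. Suppose that
$\|p_t(x_0,\cdot)\|_2^2\ge c^{-1}t^{-d/2}$ and
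$\|p_t(x_0,\cdot)\|_\infty\le ct^{-d/2}$ for $0<t\le1$, where $d>0$. Then the singularity
at $x_0$ is removable for $p\ge1+\frac2d$, and for $p<1+\frac2d$ there is exactly one very
singular solution.
\end{corollary}

The restriction on $p$ cannot be relaxed.

\begin{theorem}\label{main4}
Let $1<p\le2$, and let $Lf(x)=f(x+1)-2f(x)+f(x-1)$ on $\Z$ with the counting measure.
There is a non-trivial solution $u$ to \eqref{eq} with $u(x,t)\to0$ as $t\to0$ for every
$x\in\Z$. The only solution of finite mass below $u$ is zero.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorems \ref{main1} and \ref{main2} apply to every weighted Riemannian manifold
and every weighted graph, to the Dirichlet and Neumann Laplacians in every open set, to
degenerate divergence-form operators, to symmetric jump processes, and to the
Ornstein--Uhlenbeck operator in infinite dimensions. Corollary~\ref{cor} applies, for
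instance, to the Sierpi\'nski gasket, with $d=\log9/\log5$ \cite{BaPe}.
\item The ground state transform used in \cite{LSS} turns
$u_t-\Delta u-Wu+h^{1-p}u^p=0$, where $h>0$ and $\Delta h+Wh=0$, into \eqref{eq} for the
weighted Laplacian $h^{-2}\nabla\cdot h^2\nabla$. Theorem~\ref{main2} covers every such
weight. It does not cover the general coefficient $|x|^\alpha$ in the absorption term of
\cite{LSS}, nor the range $p\le2$, where by Theorem~\ref{main4} some hypothesis on $L$ is
unavoidable.
\item We do not describe which pairs occur as fine traces.
\end{enumerate}
\end{remark}

The function $g$ in Theorem~\ref{main1} is a maximizer of $M(g)-\eps\|g\|_1$. It
coincides with $f$ wherever the adjoint state $\psi$ exceeds $\eps$ at time zero. A
logarithmic cut-off then bounds $V_1f-V_1g$ by a weighted integral of the Fisher
information of $\psi$, and the main work is to estimate this integral for an arbitrary
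semigroup (Proposition~\ref{fisher}). Passing to a linear equation with the potential
$u^{p-1}$ is an idea from \cite{DK,Ma,GV}. In contrast with \cite{Ma,GV}, we use neither
capacitary estimates nor a representation formula for that equation.

Throughout,
\[
\g:=\frac1{p-1},\qquad q:=\frac p{p-1}=1+\g ,
\]
so that $p>2$ means $\g<1$. Integrals without a specified measure are over $\Om$ with
respect to $m$. We write $A_tf:=t^{-1}\int_0^tS_\tau f\,d\tau$, and note that
$LA_tf=t^{-1}(S_tf-f)$.

Section~\ref{s:apriori} collects the a-priori estimates. The linear estimate is proved in
Section~\ref{s:linear}, and Theorems \ref{main1} and \ref{main2} in
Section~\ref{s:approx}. Sections \ref{s:source} and \ref{s:vss} contain the proof of
Theorem~\ref{main3}, and Section~\ref{s:counter} that of Theorem~\ref{main4}. An auxiliary
trace inequality is given in the Appendix.

\section{A-priori estimates}\label{s:apriori}

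In this section $p>1$ is arbitrary. For bounded $w$ and $G$, the equation
$(\partial_t-L)w=-G$ on $[s,T]$ means that
$w(t)=S_{t-s}w(s)-\int_s^tS_{t-\tau}G(\tau)\,d\tau$. We use the standard comparison
principle: if $w\ge0$ solves this equation on $[0,T]$ with $w(0)\le f$ and $G\ge w^p$,
then $w(t)\le V_tf$, and likewise with the three inequalities reversed. Like the existence
and uniqueness of $V_tf$, it follows by monotone iteration after adding a large multiple of
the unknown to both sides. Applying it to a convex combination of two solutions and to
$V_tg+S_t(f-g)^+$, we see that
\begin{equation}\label{concave}
V_t\text{ is increasing and concave},\qquad (V_tf-V_tg)^+\le S_t(f-g)^+ .
\end{equation}
Integrate \eqref{mild} over $\Om$ on each interval of a partition of $[0,t]$ and refine
the partition. This gives
\begin{equation}\label{mass}
\|V_tf\|_1+\int_0^t\|V_\tau f\|_p^p\,d\tau\le\|f\|_1 .
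\end{equation}

The first lemma is the Keller--Osserman estimate.

\begin{lemma}\label{KO}
Every solution satisfies $u(t)\le(\g/t)^\g$. In particular $u(t+s)=V_tu(s)$, and monotone
limits of solutions are solutions.
\end{lemma}

\begin{proof}
Fix $t$ and put $y(\tau):=u(t)+\int_\tau^tS_{t-\sigma}u^p(\sigma)\,d\sigma$, so that
$y(\tau)=S_{t-\tau}u(\tau)$. By Jensen's inequality,
$y'=-S_{t-\tau}u^p(\tau)\le-y^p$ for a.a.\ $(x,\tau)$. Hence
$u(t)=y(t)\le(\g/t)^\g$. The rest follows from uniqueness and dominated convergence.
\end{proof}

\begin{lemma}\label{lattice}
Let $u$ be a solution. The solutions of finite mass below $u$ form an upward directed
family. Its supremum $u^*$ is the limit of an increasing sequence from the family.
\end{lemma}

\begin{proof}
If $v_1,v_2$ belong to the family, then $V_{t-s}\big(v_1(s)\vee v_2(s)\big)$ increases as
$s\downarrow0$. The limit belongs to the family and dominates $v_1$ and $v_2$. Now take a
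strictly positive $\theta\in L^1$ and an increasing sequence in the family that is
maximizing for $\int v(1/j)\theta$ for every $j\in\mathbb N$. Its limit dominates each
member of the family at the times $1/j$, and hence at all times.
\end{proof}

The next lemma provides cut-off functions. Let $\mathcal T$ be the set of all
$0\le\eta\in L^1\cap L^\infty$ with
\[
[\eta]:=\sup_{h>0}h^{-1}\|S_h\eta-\eta\|_1<\infty .
\]

\begin{lemma}\label{cutoff}
If $\zeta\in\mathcal T$ and $c>0$, then $(\zeta-c)^+$ and $\zeta\wedge c$ belong to
$\mathcal T$, and $[(\zeta-c)^+]\le2[\zeta]$. If $(\partial_t-L)w=-G$ on $[s,t]$ and
$\eta\in\mathcal T$, then
\begin{equation}\label{local}
\Big|\int w(t)\eta+\int_s^t\!\!\int G\eta\,d\tau-\int w(s)\eta\Big|
\le[\eta]\int_s^t\|w(\tau)\|_\infty\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=(\zeta-c)^+$. Then $S_h\eta-\eta\ge S_h\zeta-\zeta$ on $\{\zeta>c\}$, and
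$S_h\eta-\eta\ge0$ elsewhere. So $\|(S_h\eta-\eta)^-\|_1\le h[\zeta]$. The positive part
obeys the same bound because $\int(S_h\eta-\eta)\le0$. Also $\zeta\wedge c=\zeta-\eta$. To
prove \eqref{local}, test the equation with $A_h\eta$, use $\|LA_h\eta\|_1\le[\eta]$ and let
$h\to0$.
\end{proof}

\section{Linear equation with a generator of a symmetric Markov semigroup}\label{s:linear}

Here we estimate the Fisher information of solutions to a backward equation with a
potential of size $1/t$. We work with bounded generators, and no constant depends on their
norm.

We first add a point $\partial$ to account for loss of mass. Let
$\hat\Om=\Om\cup\{\partial\}$. Functions given on $\Om$ are set equal to $0$ at $\partial$
unless stated otherwise. A symmetric Markov operator $P$ is extended to $\hat\Om$ by
$Pg=g(\partial)+P(g-g(\partial))$, so that it preserves the constants on $\hat\Om$. Let
$\pi_P$ be the symmetric measure on $\hat\Om^2\setminus\{(\partial,\partial)\}$ with
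$\pi_P(A\times B)=\int_AP\ind_B$ for $A\subset\Om$, $B\subset\hat\Om$. Writing
$\nabla g(x,y)=g(x)-g(y)$, we have
\begin{equation}\label{twopoint}
\frac12\iint\nabla f\,\nabla g\,d\pi_P=\int\big(f-f(\partial)\big)(g-Pg)
\end{equation}
if $f-f(\partial)$ and $g-g(\partial)$ lie in dual Lebesgue spaces. We put
$\pi_t:=\pi_{S_t}$.

In the rest of this section $L=h^{-1}(P-1)$ for some $h>0$. Put $J:=h^{-1}\pi_P$,
$\E(f,g):=\frac12\iint\nabla f\nabla g\,dJ$ and $\E(f):=\E(f,f)$. Let $\mathcal P$ be the
class of functions $g$ on $\hat\Om$ with $0<\inf g\le g\le g(\partial)=1$ and $1-g\in L^1$.
The \emph{Fisher information} of $g\in\mathcal P$ is
\[
I(g):=\E(g,\log g).
\]
By the spectral theorem and the inequality
$4(\sqrt a-\sqrt{a'})^2\le(a-a')\log(a/a')$,
\begin{equation}\label{hell}
\iint(\nabla\sqrt g)^2\,d\pi_s\le2s\,\E(\sqrt g)\le\frac s2\,I(g).
\end{equation}

The next lemma is a converse to \eqref{hell} with a small loss. For $0<\vartheta<1$ put
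\[
D_T(g):=\frac1T\int_0^{3T}\!\!\iint\varrho\big(g(x),g(y)\big)\,d\pi_s\,ds,\qquad
\varrho(a,a'):=(\sqrt a-\sqrt{a'})^2\Big(\frac{a\vee a'}{a\wedge a'}\Big)^{\vartheta}.
\]

\begin{lemma}\label{smooth}
For $g\in\mathcal P$ and $T/2\le\tau\le T$ one has $I(S_\tau g)\le CT^{-1}D_T(g)$, where
$C$ depends on $\vartheta$ only.
\end{lemma}

\begin{proof}
Since $D_\tau\le2D_T$, we may take $\tau=T$. Let $f=S_Tg\in\mathcal P$. We cut $g$ and $f$
along dyadic levels, as in Maz'ya's truncation method \cite{Mz}. For $i,j\ge0$ put
\[
g_j:=\min\{(2^{-j}-g)^+,\,2^{-j-1}\},\qquad
\zeta_i:=\min\{\log^+(2^{-i}/f),\,\log2\}.
\]
Then $1-g=\sum g_j$ and $-\log f=\sum\zeta_i$, and both sums are finite. Hence
\[
I(f)=\sum_{i,j}F_{ij}'(T),\qquad\text{where}\quad
F_{ij}(s):=\int\zeta_i\,(2^{-j-1}-S_sg_j).
\]
Put $\alpha_i:=2^{-i}\E(\zeta_i)$ and $\beta_j:=2^j\int g_j(g_j-S_Tg_j)$. Comparing each
increment with the integral of $r^{-1/2}$ over the corresponding dyadic interval, we get
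\[
\sum_i2^{-i}(\nabla\zeta_i)^2\le8(\nabla\sqrt f)^2,\qquad
\sum_j2^j(\nabla g_j)^2\le4(\nabla\sqrt g)^2 .
\]
Moreover, $\iint(\nabla\sqrt g)^2d\pi_s$ increases with $s$, by the spectral theorem.
Therefore
\begin{equation}\label{sums}
\sum_i\alpha_i\le2I(f),\qquad\sum_j\beta_j\le D_T(g).
\end{equation}
For $n\ge1$, $s\ge T/2$ and $\xi\ge0$ we have
$\xi^{2n-1}e^{-2s\xi}\le C_nT^{1-2n}(1-e^{-T\xi})$. So the spectral theorem and the Schwarz
inequality give
\begin{equation}\label{deriv}
|F_{ij}^{(n)}(s)|\le C_nT^{\frac12-n}\,2^{(i-j)/2}(\alpha_i\beta_j)^{1/2},\qquad s\ge T/2 .
\end{equation}
For $i-j\le2$ we use this with $n=1$.

Let now $\ell:=i-j\ge3$. By Taylor's formula and the equivalence of norms on polynomials of
degree less than $n$, every smooth function $F$ satisfies
\[
|F'(T)|\le C_n\Big(d^{-2}\int_{T-d}^{T+d}|F|\,ds+d^{\,n-1}\sup_{|s-T|\le d}|F^{(n)}|\Big).
\]
Take $d=\frac T22^{-\vartheta\ell/2}$ and fix $n\ge1+2/\vartheta$. By \eqref{deriv},
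\begin{equation}\label{far}
|F_{ij}'(T)|\le CT^{-2}2^{\vartheta\ell}\int_{T/2}^{3T/2}|F_{ij}|\,ds
+CT^{-1/2}2^{-\ell/2}(\alpha_i\beta_j)^{1/2}.
\end{equation}
To bound $F_{ij}$ itself, put $B_i:=\{g<2^{1-i}\}\subset\Om$ and
$H_j:=\{g>2^{-j-1}\}\subset\hat\Om$. Where $\zeta_i>0$ we have $f<2^{-i}$, and so
$S_T\ind_{B_i}\ge1-2^{i-1}f>\frac12$. Thus $\zeta_i\le2S_T\ind_{B_i}$. Also
$0\le2^{-j-1}-g_j\le2^{-j-1}\ind_{H_j}$ on $\hat\Om$. By the symmetry of $S_T$,
\[
0\le F_{ij}(s)\le2^{-j}\int(S_T\ind_{B_i})(S_s\ind_{H_j})\le2^{-j}\pi_{T+s}(B_i\times H_j).
\]
Fix a point $(x,y)$, and let $a'=g(x)$, $a=g(y)$. It lies in $B_i\times H_j$ only if
$2^i<2/a'$ and $2^{-j}<2a$. For $i-j\ge3$ this forces $a>2a'$. Summing two geometric
series,
\[
\sum_{i-j\ge3}2^{\vartheta(i-j)}2^{-j}\,\ind_{B_i\times H_j}(x,y)
\le Ca(a/a')^{\vartheta}\,\ind_{\{a>2a'\}}\le C\varrho(a,a').
\]
Hence the first terms in \eqref{far} add up to at most $CT^{-1}D_T(g)$. With \eqref{sums}
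we arrive at
\[
I(f)\le\frac CTD_T(g)+\frac C{\sqrt T}\sum_{i,j}2^{-|i-j|/2}(\alpha_i\beta_j)^{1/2}
\le\frac CTD_T(g)+C\Big(I(f)\frac{D_T(g)}T\Big)^{1/2}.
\]
Since $I(f)<\infty$, the assertion follows.
\end{proof}

The loss $\vartheta$ is recovered in the next proposition. Under a potential of size
$1/t$, a ratio $2^\ell$ between two values of the solution can only build up over a range
of times exponential in $\ell$, and over such a range Lemma~\ref{smooth} gains an
exponential factor.

\begin{proposition}\label{fisher}
Let $0<\g<1$ and $q=1+\g$. Let $b\in C([0,1];L^1\cap L^\infty)$ satisfy
$0\le b(t)\le q/t$, and let $\psi$ solve
\begin{equation}\label{adjoint}
\partial_t\psi+L\psi=b\psi\ \text{ in }\Om\times[0,1],\qquad
\psi(1)=1,\qquad\psi(\partial,t)=1 .
\end{equation}
Then, with a constant $C$ depending on $\g$ only,
\[
\int_0^1t^{-\g}I(\psi(t))\,dt\le C\int_0^1t^{1-\g}\int b^2\psi\,dt .
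\]
\end{proposition}

\begin{proof}
Put $b=0$ and $\psi=1$ for $t>1$. Note that $\psi(t)\in\mathcal P$, with bounds uniform in
$t$. Let $\vartheta:=(1-\g)/(4q)$, $D(T):=D_T(\psi(T))$, $\beta(t):=\int b^2\psi$, and
\[
X:=\int_0^\infty t^{-\g}I(\psi(t))\,dt,\qquad Y:=\int_0^\infty T^{-\g-1}D(T)\,dT .
\]
Both are finite. Indeed, $I(\psi(t))$ and $D(T)/T$ are bounded, because $L$ is bounded, and
they vanish for $t,T\ge1$. For $t\le T$ put $\Psi^T(t):=S_{T-t}\psi(T)$. Since
$0\le b\le q/t$, the comparison principle and Lemma~\ref{smooth} give
\begin{equation}\label{free}
(t/T)^q\,\Psi^T(t)\le\psi(t)\le\Psi^T(t),\qquad
I(\Psi^T(t))\le\frac CTD(T)\quad\text{if }t\le T/2 .
\end{equation}

\emph{Step 1: $Y\le CX$.} Fix an integer $\ell_0\ge4$. We split the integral defining
$D(T)$ according to the ratio $R\ge1$ of the larger to the smaller of $\psi(x,T)$ and
$\psi(y,T)$. By \eqref{hell}, the part where $R\le2^{\ell_0}$ is at most
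$C2^{\vartheta\ell_0}T\,I(\psi(T))$.

Consider the part where $2^\ell<R\le2^{\ell+1}$, with $\ell\ge\ell_0$. Let
$\lambda:=2^{\ell/(2q)}\ge2$ and $G:=\Psi^{\lambda T}(T)$. By \eqref{free},
$2^{-\ell/2}G\le\psi(T)\le G$. If $\psi(x,T)>2^\ell\psi(y,T)$, it follows that
$G(x)>2^{\ell/2}G(y)\ge4G(y)$, and so
\[
\big(\nabla\sqrt{\psi(T)}\big)^2\le\psi(x,T)\le G(x)\le4(\nabla\sqrt G)^2 .
\]
By \eqref{hell} and \eqref{free}, this part is at most
$C2^{\vartheta\ell}T\,I(G)\le C2^{\vartheta\ell}\lambda^{-1}D(\lambda T)$. Multiply by
$T^{-\g-1}$ and integrate. Since $\lambda^{\g-1}=2^{-2\vartheta\ell}$, we obtain
\[
Y\le C2^{\vartheta\ell_0}X+CY\sum_{\ell\ge\ell_0}2^{-\vartheta\ell},
\]
with $C$ independent of $\ell_0$. It remains to take $\ell_0$ large.

\emph{Step 2: an energy estimate.} Fix $K\ge4$ and $t>0$. Let $T=Kt$, $\Psi=\Psi^T$ and
$\sigma:=1-\psi/\Psi$. Then $\sigma(T)=0$, $\sigma$ vanishes at $\partial$, and
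$(\partial_s+L)(\sigma\Psi)=-b\psi$. Put
\[
H(s):=\int\sigma^2\Psi,\qquad
Z(s):=\frac12\iint\big(\Psi(x)+\Psi(y)\big)(\nabla\sigma)^2\,dJ .
\]
From the identity
$2\nabla\sigma\nabla(\sigma\Psi)-\nabla(\sigma^2)\nabla\Psi=(\Psi(x)+\Psi(y))(\nabla\sigma)^2$
we get
\[
H'=2\E(\sigma,\sigma\Psi)-\E(\sigma^2,\Psi)-2\int\sigma b\psi\ge Z-2(H\beta)^{1/2}.
\]
Thus $H(s)+\int_s^TZ\le2\int_s^T(H\beta)^{1/2}$. This gives first
$\sup_{[t,T]}H^{1/2}\le2\int_t^T\beta^{1/2}$, and then
\begin{equation}\label{Z}
\int_t^TZ\,ds\le4T\int_t^T\beta\,ds .
\end{equation}

\emph{Step 3: conclusion.} We have $(a-a')\log(a/a')=(a\vee a')\,\omega(|\log(a/a')|)$ with
$\omega(z)=z(1-e^{-z})$. The function $\omega$ is increasing, and
$\omega(z_1+z_2)\le4\omega(z_1)+4z_2^2$. On $[t,T]$ we have $\psi=\Psi(1-\sigma)\le\Psi$ and
$1-\sigma\ge K^{-q}$. Hence $|\nabla\log\psi|\le|\nabla\log\Psi|+K^q|\nabla\sigma|$, and
\[
I(\psi(s))\le4I(\Psi(s))+4K^{2q}Z(s),\qquad t\le s\le T .
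\]
Integrating over $[t,2t]$ and using \eqref{free} and \eqref{Z},
\[
\int_t^{2t}I(\psi(s))\,ds\le\frac CKD(Kt)+C_K\,t\int_t^{Kt}\beta\,ds ,
\]
with $C$ independent of $K$. Multiply by $t^{-\g-1}$ and integrate over $(0,\infty)$:
\[
X\le CK^{\g-1}Y+C_K\int_0^1s^{1-\g}\beta(s)\,ds .
\]
By Step 1 the first term is at most $X/2$ if $K$ is large, because $\g<1$.
\end{proof}

\section{Approximation by solutions of finite mass}\label{s:approx}

From here to the end of Section~\ref{s:vss} we assume that $p>2$.

\begin{proof}[Proof of Theorem~\ref{main1}]
In Steps 1 and 2 we suppose that $L=h^{-1}(P-1)$. Then \eqref{eq} is an ordinary
differential equation in $L^1\cap L^\infty$ with a $C^1$ right hand side. Let
$k:=L\ind_{\{\partial\}}\ge0$. For $z\in L^1$ and bounded $\varphi$ on $\hat\Om$,
\begin{equation}\label{parts}
\int\varphi\,Lz=\int z\,L\varphi-\varphi(\partial)\int kz .
\end{equation}

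\emph{Step 1: the choice of $g$.} By \eqref{parts} with $\varphi=1$,
\[
M(g)=\|V_1g\|_1+\int_0^1\!\!\int k\,V_tg\,dt .
\]
So $M$ is increasing, concave and continuous in $L^1$, by \eqref{concave}. The set
$\{0\le g\le f\}$ is weakly compact in $L^1$. Hence $M(g)-\eps\|g\|_1$ attains its maximum
on this set, at some $g$. Comparison with the function $0$ gives
$\eps\|g\|_1\le M(g)\le M(f)$.

Let $v(t):=V_tg$ and $b:=pv^{p-1}$. By Lemma~\ref{KO}, $b\le q/t$. Let $\psi$ solve
\eqref{adjoint}. The derivative $z$ of $V_tg$ in a direction $z_0$ solves
$\partial_tz=Lz-bz$, and $\frac d{dt}\int z\psi=-\int kz$ by \eqref{parts}. So the
derivative of $M$ in this direction is $\int z_0\psi(0)$. Choosing
$z_0=(f-g)\ind_{\{\psi(0)>\eps\}}$ and using the maximality of $g$, we find that
\begin{equation}\label{optimal}
g=f\quad\text{a.e.\ on }\{\psi(0)>\eps\}.
\end{equation}
Similarly, $\frac d{dt}\int v\psi=-\int kv+(p-1)\int v^p\psi$, whence
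$(p-1)\iint_Qv^p\psi\le M(g)\le M(f)$. Now $b^q=p^qv^p$ and $t^{1-\g}b^2\le q^{1-\g}b^q$.
So Proposition~\ref{fisher} yields
\begin{equation}\label{cost}
\iint_Qb^q\psi+\int_0^1t^{-\g}I(\psi(t))\,dt\le CM(f).
\end{equation}

\emph{Step 2: the logarithmic cut-off.} Let $w(t):=V_tf-V_tg$. Then
$0\le w\le(\g/t)^\g$. Since $p\ge2$,
\[
\partial_tw-Lw=-\big((v+w)^p-v^p\big)\le-bw-w^p .
\]
Let $\Phi(r):=\int_0^r\log^+(s/\eps)\,ds$. This function is convex, and
\[
r\Phi'(r)-\Phi(r)=(r-\eps)^+,\qquad
\Phi(r)\ge\frac{((r-\eps)^+)^2}{2r},\qquad\Phi(1)\ge\log(1/\eps)-1 .
\]
Put $\Gamma:=L\Phi(\psi)-\Phi'(\psi)L\psi$. By \eqref{parts} and \eqref{adjoint},
\begin{equation}\label{testing}
\frac d{dt}\int w\,\Phi(\psi)\le\int w\,\Gamma+\int\big(wb\,(\psi-\eps)^+-w^p\Phi(\psi)\big).
\end{equation}
The function
$\Phi(\psi(y))-\Phi(\psi(x))-\Phi'(\psi(x))(\psi(y)-\psi(x))$ is nonnegative. Hence
$\Gamma\ge0$, and $\int\Gamma$ is its integral over $\Om\times\hat\Om$ with respect to $J$.
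Extending the integral to $\hat\Om^2$ and symmetrizing,
\[
\int\Gamma\le\E(\psi,\Phi'(\psi))\le I(\psi).
\]
The second integrand in \eqref{testing} vanishes where $\psi\le\eps$. Elsewhere, by Young's
inequality and because $q<2$, it is at most
\[
b^q(\psi-\eps)^q\Phi(\psi)^{1-q}\le b^q(\psi-\eps)^{2-q}(2\psi)^{q-1}\le2b^q\psi .
\]
By \eqref{optimal}, $w(0)\Phi(\psi(0))=0$. Integrating \eqref{testing} and using
\eqref{cost},
\[
\Phi(1)\|w(1)\|_1\le\g^\g\int_0^1t^{-\g}I(\psi)\,dt+2\iint_Qb^q\psi\le CM(f).
\]
Since $\Phi(1)\ge\frac12\log(1/\eps)$, the theorem holds for these generators.

\emph{Step 3: general $L$.} Let $L_h:=h^{-1}(S_h-1)$, and let $V^h$, $M_h$, $g_h$ be the
corresponding objects. As $h\to0$, $e^{tL_h}\to S_t$ strongly in $L^2$, uniformly on
$[0,1]$. By Gronwall's lemma, $V^h_tf\to V_tf$ in $L^2$ uniformly on $[0,1]$. These
functions are bounded by $\|f\|_\infty$, so $M_h(f)\to M(f)$.

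Let $v_h(t):=V^h_tg_h$. Along a sequence, $g_h\rightharpoonup g$ in $L^2$ and
$v_h^p\rightharpoonup G$ in $L^2(Q)$. For every $t\le1$ it follows that
\[
v_h(t)\rightharpoonup v(t):=S_tg-\int_0^tS_{t-\tau}G(\tau)\,d\tau .
\]
By convexity $G\ge v^p$, so that $v(1)\le V_1g\le V_1f$. The $L^1$ norm is lower
semicontinuous under weak convergence in $L^2$. Hence $\|g\|_1\le M(f)/\eps$ and
\[
\|V_1f-V_1g\|_1\le\|V_1f-v(1)\|_1\le\liminf_{h\to0}\|V^h_1f-V^h_1g_h\|_1
\le\frac{CM(f)}{\log(1/\eps)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $u^*$ be as in Lemma~\ref{lattice}. It suffices to show that $u^*(2)=u(2)$. Indeed, this
can then be applied to $\lambda^\g u(\lambda t)$, which is a solution for the semigroup
$S_{\lambda t}$.

Take a strictly positive $\theta\in L^1\cap L^\infty$ and put
$\zeta:=\int_0^\infty e^{-t}S_t\theta\,dt$. Then $\zeta\in\mathcal T$, $\zeta>0$ a.e., and
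$S_t\zeta\le e^t\zeta$. For $c>0$ and $0<s<1$ let
\[
f_s:=u(s)\ind_{\{\zeta>c\}}\in L^1\cap L^\infty .
\]

\emph{Step 1: $M(f_s)$ is bounded uniformly in $s$.} Let $\eta:=\min(\zeta/c,1)$. Then
$\eta\in\mathcal T$ and $f_s\eta=f_s$. By \eqref{local} and Lemma~\ref{KO},
\[
M(f_s)\le\int f_s\eta-\int_0^1\!\!\int(V_tf_s)^p\eta\,dt
\le\g^\g\Big(\|\eta\|_1+\frac{[\eta]}{1-\g}\Big)=:M_c .
\]

\emph{Step 2: the choice of $c$.} The function $w(t):=u(s+t)-V_tf_s$ satisfies
$0\le w(t)\le(\g/t)^\g$ and $(\partial_t-L)w\le0$. Also $w(0)(\zeta-c)^+=0$. By
Lemma~\ref{cutoff}, $\int w(\tau)(\zeta-c)^+\le C[\zeta]\tau^{1-\g}$. So for $0<\tau<1$,
\[
\int w(1)\zeta\le e\int w(\tau)\zeta
\le C[\zeta]\tau^{1-\g}+e(\g/\tau)^\g\|\zeta\wedge c\|_1 .
\]
Given $\delta>0$, we choose first $\tau$ and then $c$ so that the right hand side is at most
$\delta$. This choice does not depend on $s$.

\emph{Step 3: passage to the limit.} Apply Theorem~\ref{main1} to $f_s$, with $\eps$ so
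small that $CM_c\|\zeta\|_\infty\le\delta\log(1/\eps)$. We obtain $g_s\le u(s)$ with
\[
\|g_s\|_1\le M_c/\eps,\qquad\int\big(u(s+1)-V_1g_s\big)\zeta\le2\delta .
\]
Let $v_s(t):=V_{t-s}g_s\le u(t)$. By \eqref{concave},
$\int(u(2)-v_s(2))\zeta\le2e\delta$.

Put $\tau_j:=2/j$. Along a sequence $s\to0$ we have $v_s(\tau_j)\rightharpoonup z_j$ in
$L^2$ for every $j\ge1$. Here $z_j\le u(\tau_j)$ and $\|z_j\|_1\le M_c/\eps$. By Mazur's
lemma, convex combinations of the functions $v_s(\tau_{j+1})$ converge strongly to
$z_{j+1}$. Since $V_t$ is concave and continuous in $L^2$, it follows that
$z_j\le V_{\tau_j-\tau_{j+1}}z_{j+1}$. So $V_{t-\tau_j}z_j$ increases with $j$. Its limit $v$
is a solution with $v\le u$, $\|v(t)\|_1\le M_c/\eps$ and $v(2)\ge z_1$. Therefore
\[
\int\big(u(2)-u^*(2)\big)\zeta\le\int\big(u(2)-z_1\big)\zeta\le2e\delta .
\]
As $\delta$ is arbitrary and $\zeta>0$, we conclude that $u^*(2)=u(2)$.
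\end{proof}

\section{Source solutions}\label{s:source}

In this section and the next we assume (F). We first identify the solutions of finite mass.

\begin{lemma}\label{finite}
The map $\mu\mapsto u_\mu$ is a well-defined bijection from the good measures onto the
solutions of finite mass. The solution $u_\mu$ is characterized by
\begin{equation}\label{duhamel}
u_\mu(t)+\int_0^tS_{t-\tau}u_\mu^p(\tau)\,d\tau=S_t\mu .
\end{equation}
Moreover, $u_\mu\in L^p(Q)$ and $\|u_\mu(t)-S_t\mu\|_1\to0$ as $t\to0$, and
$u_\mu\le u_{\mu'}$ if and only if $\mu\le\mu'$. If good measures $\mu_n$ increase to a finite
measure $\mu$, then $\mu$ is good and $u_{\mu_n}\uparrow u_\mu$.
\end{lemma}

\begin{proof}
If $u(t)m$ converges weakly-$*$, then $u$ has finite mass, by the uniform boundedness
principle and \eqref{mass}. Conversely, let $u$ have finite mass. Then $u\in L^p(Q)$ by
\eqref{mass}. Let $\mu$ be a weak-$*$ limit point of $u(s)m$ as $s\to0$. For
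$\varphi\in C_c(\Om)$ we have $S_{t-s}\varphi\to S_t\varphi$ in $C_0(\Om)$, so \eqref{mild}
yields \eqref{duhamel}. Hence $\|u(t)-S_t\mu\|_1\to0$ and $u(t)m\to\mu$.

For two such solutions, \eqref{concave} gives
\[
\|(u(t)-u'(t))^+\|_1\le\liminf_{s\to0}\|(u(s)-u'(s))^+\|_1\le(\mu-\mu')^+(\Om).
\]
This proves uniqueness and monotonicity, and $u_\mu\le u_{\mu'}$ clearly implies
$\mu\le\mu'$. Any $u\ge0$ satisfying \eqref{duhamel} is a solution of finite mass, so the last
assertion follows by monotone convergence in \eqref{duhamel}.
\end{proof}

The proof of necessity in (a) uses the following consequence of a theorem of Yan \cite{Yan}.
\emph{Let $\mu$ be a finite measure and let $\mathcal C\subset L^1_+(\mu)$ be a convex set
containing $0$, such that $\sup_{\xi\in\mathcal C}\mu(\xi>N)\to0$ as $N\to\infty$. Then
$\sup_{\xi\in\mathcal C}\int\xi\rho\,d\mu<\infty$ for some bounded, strictly positive
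$\rho$.}

\begin{proof}[Proof of Theorem~\ref{main3}(a)]
Suppose first that $S\mu\in L^p(Q)$; for ultracontractive semigroups this case is
\cite[Theorem~4.5]{LSS}. For $t>s$ let $u_s(t):=\lim_{n}V_{t-s}(S_s\mu\wedge n)$. Then
\[
u_s(t)+\int_s^tS_{t-\tau}u_s^p(\tau)\,d\tau=S_t\mu ,
\]
and $u_s$ decreases as $s\downarrow0$. By dominated convergence the limit satisfies
\eqref{duhamel}, so $\mu$ is good. If only $S(\rho\mu)\in L^p(Q)$, then $\mu$ is the
increasing limit of the good measures $\min(n\rho,1)\mu$, and Lemma~\ref{finite} applies.

Conversely, let $\mu$ be good and $u=u_\mu$. For $0\le F\in C_c(Q)$ put
\[
\mathcal GF:=\int_0^1S_tF(t)\,dt\in C_0(\Om),\qquad
\varphi:=\min(\mathcal GF,1),\qquad\eta(t):=A_t\varphi .
\]
Write $\|F\|$ for the norm in $L^q(Q)$. Then $0\le\eta\le1$ and $\|\eta(t)\|_q\le\|F\|$. With
$e(t):=t^{-1}\|S_t\varphi-\varphi\|_q$ we have
\[
\|L\eta(t)\|_q=e(t),\qquad
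\|\partial_t\eta(t)\|_q=t^{-1}\|S_t\varphi-A_t\varphi\|_q\le e(t)+\frac1t\int_0^te(\tau)\,d\tau .
\]
By Lemma~\ref{trace} and Hardy's inequality, $\|(\partial_t+L)\eta\|\le C\|F\|$. We test
\eqref{eq} with $\eta$ on $[s,1]$ and let $s\to0$, noting that $\eta(s)\to\varphi$
uniformly. For every $N>0$ this gives
\[
\begin{split}
\int\varphi\,d\mu&=\int u(1)\eta(1)+\iint_Qu^p\eta-\iint_Qu\,(\partial_t+L)\eta\\
&\le\iint_{Q\cap\{u>N\}}u^p+\Big(\|u(1)\|_p+(N^{p-1}+C)\|u\|_{L^p(Q)}\Big)\|F\| .
\end{split}
\]
Hence $\int\min(\mathcal GF,1)\,d\mu\to0$ as $\|F\|\to0$. So the set
$\mathcal C=\{\mathcal GF:\ 0\le F\in C_c(Q),\ \|F\|\le1\}$ satisfies the hypotheses of Yan's
theorem. With the resulting $\rho$,
\[
\iint_QF\,S(\rho\mu)=\int\rho\,\mathcal GF\,d\mu\le C\|F\|
\]
for all $0\le F\in C_c(Q)$. Thus $S(\rho\mu)\in L^p(Q)$.
\end{proof}

In particular, every nonnegative measure below a good measure is good.

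\section{Initial trace and very singular solutions}\label{s:vss}

We now complete the proof of Theorem~\ref{main3}.

\begin{proof}[Proof of Theorem~\ref{main3}(b)]
The first assertion follows from Theorem~\ref{main2} and Lemmas \ref{KO} and \ref{finite}.
Let $u$ be a solution, and let $\mathcal M$ be the set of good measures $\mu$ with
$u_\mu\le u$. This set is upward directed, by Lemma~\ref{lattice}. It contains all measures
below its members, and all finite increasing limits of its members. By Theorem~\ref{main2},
$u=\sup\{u_\mu:\mu\in\mathcal M\}$. It remains to describe $\mathcal M$.

Let $b=pu^{p-1}\le q/t$, and let $\psi$ solve \eqref{psiu}. Then
$t^qS_{1-t}\theta\le\psi(t)\le S_{1-t}\theta$. Since $S_{1-t}$ is symmetric, positivity
preserving and injective on $L^2$, we have $\psi(t)>0$ a.e. Also
$\psi(s)\le S_{t-s}\psi(t)$ for $s<t$, so $S_t\psi(t)\downarrow\psi_u$ everywhere as
$t\downarrow0$. If $(\partial_t-L)w=-G$ on $[s,t]\subset(0,1]$, then
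\begin{equation}\label{dual}
\int w(t)\psi(t)-\int w(s)\psi(s)=\int_s^t\!\!\int(bw-G)\psi\,d\tau .
\end{equation}

Let $\mu$ be good and carried by $\Sg(u)$. Put $w(t):=V_{t-s}\big(u(s)+u_\mu(s)\big)-u(t)$.
Then $w\ge(u_\mu-u)^+$, and $G=(u+w)^p-u^p\ge bw$. By \eqref{dual}, for $s<t\le1$,
\[
\int(u_\mu(t)-u(t))^+\psi(t)\le\int u_\mu(s)\psi(s)\le\int S_s\psi(s)\,d\mu .
\]
As $s\to0$ the right hand side tends to $\int\psi_u\,d\mu=0$. Hence $\mu\in\mathcal M$.

Next let $\mu\in\mathcal M$, and apply \eqref{dual} to $w=u_\mu$, for which $G\le bw$. Taking
$t=1$ and letting $s\to0$, we get from Lemmas \ref{finite} and \ref{KO} that
\[
\int\psi_u\,d\mu\le\int u_\mu(1)\theta\le\g^\g\|\theta\|_1 .
\]
Choose an increasing sequence $\mu_n\in\mathcal M$ that is maximizing for
$\int\psi_u\,d\mu$. Since $\mathcal M$ is directed, $\lim\mu_n$ dominates every
$\mu\in\mathcal M$ on $R:=\Om\setminus\Sg(u)$. So $\nu_u=\lim\ind_R\mu_n$, and this measure is
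$\sigma$-finite because $\int\psi_u\,d\nu_u<\infty$.

Finally, let $\mu$ be good with $\mu\le\nu_u$ on $R$. The measures
$\ind_{\Sg(u)}\mu+\ind_R(\mu\wedge\mu_n)$ lie below a common upper bound in $\mathcal M$ of
$\ind_{\Sg(u)}\mu$ and $\mu_n$. So they belong to $\mathcal M$, and they increase to $\mu$.
Thus $\mathcal M$ consists exactly of the good measures with $\mu\le\nu_u$ on $R$.
\end{proof}

The remaining assertions rest on the fact that for $p>2$ the initial singularity does not
spread, even when $L$ is nonlocal.

\begin{lemma}\label{support}
Let $u=\lim u_{\mu_n}$, where the $\mu_n$ are good and increasing, and let $K$ be closed.
Then $u$ vanishes initially off $K$ if and only if every $\mu_n$ is carried by $K$.
\end{lemma}

\begin{proof}
Necessity follows from $u_{\mu_n}\le u$. For sufficiency, let $\varphi\in C_c(\Om\setminus K)$
with $0\le\varphi\le1$. Take $\chi\in C_c(\Om\setminus K)$ with $0\le\chi\le1$ and $\chi=1$ on
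the support of $\varphi$, and $h$ so small that $\|A_h\chi-\chi\|_\infty<\frac13$. By
Lemma~\ref{cutoff}, $\eta:=(3A_h\chi-1)^+$ belongs to $\mathcal T\cap C_0(\Om)$. Also
$\eta\ge\varphi$, and $\eta=0$ on $K$. Letting $s\to0$ in \eqref{local},
\[
\int u_{\mu_n}(t)\varphi\le\int\eta\,d\mu_n+[\eta]\int_0^t(\g/\tau)^\g\,d\tau
=C[\eta]\,t^{1-\g}.
\]
It remains to let $n\to\infty$ and then $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(c),(d)]
By (b) and Lemma~\ref{support}, the solutions vanishing initially off $K$ are exactly the
increasing limits of solutions $u_{\mu_n}$ with $\mu_n$ carried by $K$. Together with (a),
this proves (c).

For $K=\{x_0\}$ we have $\mu_n=\varkappa_n\delta_{x_0}$, and by (a) a positive multiple of
$\delta_{x_0}$ is good exactly when \eqref{test} holds. If $\varkappa_n\uparrow\varkappa<\infty$,
then $u=u_{\varkappa\delta_{x_0}}$ by Lemma~\ref{finite}. If $\varkappa_n\uparrow\infty$, then
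$u=u_\infty$, whatever the sequence. In the latter case $\int_Uu(t)\to\infty$ as $t\to0$ for
every neighbourhood $U$ of $x_0$, so the solution is very singular.
\end{proof}

\section{Nonuniqueness for $1<p\le2$}\label{s:counter}

For $p\le2$ the Keller--Osserman bound is not integrable in time, and a singularity can
spread instantly. For the fractional Laplacian and small $p$ such spreading was found in
\cite{CVW}. We use it to make a singularity enter from infinity.

\begin{proof}[Proof of Theorem~\ref{main4}]
On $\Z$, equation \eqref{eq} is a system of ordinary differential equations. Let
\[
Y(t):=\Big(\frac2{e^{2t/\g}-1}\Big)^\g
\]
be the solution to $Y'=-2Y-Y^p$ with $Y(0)=\infty$. Since $\g\ge1$, it is not integrable at
$0$.

Let $U$ be a solution. If $U(x,\cdot)$ is unbounded near $t=0$, then $U(x,t)\ge Y(t)$ by
comparison. At a neighbour $x'$ of $x$ we then have
\[
\partial_tU(x',t)\ge Y(t)-2U(x',t)-U(x',t)^p .
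\]
So $U(x',\cdot)$ cannot be bounded near $t=0$ either. By induction, $U\ge Y$ on all of $\Z$.

This applies to $U=\lim_{B\to\infty}V_t(B\ind_{\{x\}})$ for every $x$. Put $c:=Y(1)/2$. By
Dini's theorem there are numbers $B_x$ with
\[
V_t(B_x\ind_{\{x\}})(0)>c\qquad\text{for }\tfrac12\le t\le1 .
\]
By continuity, for each $n\in\mathbb N$ there is $a_n>0$ such that
$u_n(t):=V_t(a_n\ind_{\{n\}})$ satisfies $u_n(0,1)=c$. Then $u_n(x,t)<B_x$ for all $x$ and all
$t\le\frac12$, since otherwise $u_n(0,1)\ge V_{1-t}(B_x\ind_{\{x\}})(0)>c$. The equation now
gives
\begin{equation}\label{small}
u_n(x,t)\le t\,(B_{x-1}+B_{x+1}),\qquad t\le\tfrac12,\quad x\ne n .
\end{equation}
By Lemma~\ref{KO} and the Arzel\`a--Ascoli theorem, a subsequence converges pointwise to a
solution $u$. It satisfies $u(0,1)=c$, and \eqref{small} for every $x$.

Let $v\le u$ be a solution of finite mass. Then $v(x,t)\to0$ as $t\to0$, so
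\[
v(x,t)\le\int_0^t\big(v(x-1,\tau)+v(x+1,\tau)\big)\,d\tau .
\]
Summing over $x$ gives $\|v(t)\|_1\le2\int_0^t\|v(\tau)\|_1\,d\tau$, and $v=0$ by Gronwall's
lemma.
\end{proof}

\appendix
\section{Appendix: truncation of potentials}

We use the notation of \eqref{twopoint}, and Stein's theorem that a symmetric Markov
semigroup satisfies $\|LS_t\|_{L^q\to L^q}\le C_q/t$ for $1<q<\infty$
(\cite{St}, \cite[Theorem~1.4.2]{Da}). Inequality \eqref{gradient} below is of the same kind
as the gradient estimates for $q\le2$ in \cite{Du}.

\begin{lemma}\label{trace}
Let $1<q<2$, $0\le F\in L^q(Q)$, $\mathcal GF=\int_0^1S_tF(t)\,dt$ and
$\varphi=\min(\mathcal GF,1)$. Then
\[
\int_0^1\tau^{-q}\|S_\tau\varphi-\varphi\|_q^q\,d\tau\le C_q\|F\|_{L^q(Q)}^q .
\]
\end{lemma}

\begin{proof}
The seminorm $N_\tau(f):=\big(\iint|\nabla f|^q\,d\pi_\tau\big)^{1/q}$ satisfies
\[
\|S_\tau f-f\|_q\le N_\tau(f)\le2\|f\|_q,\qquad N_\tau(\varphi)\le N_\tau(\mathcal GF).
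\]
For $a,a'\ge0$, not both zero,
$(q-1)(a-a')^2(a+a')^{q-2}\le(a-a')(a^{q-1}-a'^{\,q-1})$. So for $0\le f\in L^q$, H\"older's
inequality and \eqref{twopoint} give
\begin{equation}\label{gradient}
N_\tau(f)^2\le C\|f\|_q^{2-q}\int f^{q-1}(f-S_\tau f)\le C\|f\|_q\|f-S_\tau f\|_q .
\end{equation}
With Stein's estimate this yields
$N_\tau(S_tF(t))\le C\min\{1,(\tau/t)^{1/2}\}\|F(t)\|_q$. Hence
\[
\tau^{-1}\|S_\tau\varphi-\varphi\|_q\le C\int_0^1\tau^{-1}\min\{1,(\tau/t)^{1/2}\}\,\|F(t)\|_q\,dt .
\]
Substitute $t=\tau r$ and apply Minkowski's inequality. The norm of the right hand side in
$L^q(0,1)$ is then at most
\[
C\|F\|_{L^q(Q)}\int_0^\infty\min\{1,r^{-1/2}\}\,r^{-1/q}\,dr ,
\]
and the integral converges because $1<q<2$.
\end{proof}

\end{document}
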